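# The free strongly (−1,1)-algebra and the Specht problem for (−1,1)-algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All algebras are over a field $\Phi$ of characteristic 0. A *(−1,1)-algebra* satisfies
$$(x,y,y)=0,\qquad (x,y,z)+(y,z,x)+(z,x,y)=0 .$$
The subvariety $\mathcal St$ of *strongly* (−1,1)-algebras is defined by $(x,y,y)=0$ and $[[x,y],z]=0$.

**Known results.** Hentzel [H] proved that every prime nonassociative (−1,1)-algebra lies in $\mathcal St$. Pchelintsev [P2] constructed such an algebra, the *monster*; it is the free algebra of countable rank in a variety $\mathcal V_0\subseteq\mathcal St$. Pchelintsev and Shestakov [PS] proved that $\mathcal V_0$ is the smallest variety containing a prime nonassociative (−1,1)-algebra. They record as open the problem of finding its defining identities, and the older conjecture that $\mathcal V_0=\mathcal St$. Free objects have been described in small rank, for example on two generators [P1] and on one odd generator [PS].

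A variety is *Specht* if all its subvarieties are finitely based. Kemer [K] proved this for associative algebras. It also holds for Novikov algebras [DIU] and metabelian (−1,1)-algebras [M], but fails for right alternative algebras [B]. See [D] for a survey. To my knowledge, the question was open for (−1,1)-algebras, and even for $\mathcal St$.

**New results.** Let $V$ be a vector space of countable dimension. Let $\Omega$ be the free supercommutative algebra on even variables $v^{(j)}$ and odd variables $dv^{(j)}$, linear in $v\in V$, for $j\ge0$. It has an even derivation $f\mapsto f'$ and an odd differential $d$, which commute. On its even part put
$$f*g=fg+2\,df'\,dg+df\,dg'.$$

**Theorem A.** *The subalgebra of $(\Omega_{\rm ev},*)$ generated by $V$ is the free strongly (−1,1)-algebra, and $\mathcal V_0=\mathcal St$.*

Thus the monster is the free strongly (−1,1)-algebra. By [H] and [PS, Theorem B], the identities of every prime nonassociative (−1,1)-algebra follow from $(x,y,y)=0$ and $[[x,y],z]=0$.

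**Theorem B.** *Every variety of (−1,1)-algebras has a finite basis of identities.*

**Theorem C.** *For $n\ge2$, the multilinear part of degree $n$ of the free strongly (−1,1)-algebra has dimension*
$$c_n=[q^n]\,\frac1{(1-q)^n\prod_{k\ge1}(1+q^{2k+1})}-(n-2)2^{n-2}-1 .$$
*So $c_1,c_2,\ldots=1,2,6,22,85,336,1323,\ldots$, and*
$$c_n\sim\frac{4^n}{2\sqrt{\pi n}}\prod_{k\ge1}(1+2^{-2k-1})^{-1}.$$

We also answer two questions of [PS, §8] about the variety $J\mathcal V_0$ of the Jordan monster.

**Theorem D.** *(a) Skosyrskii's prime degenerate Jordan algebra generates $J\mathcal V_0$.*

*(b) There is a prime degenerate Jordan algebra whose variety does not contain $J\mathcal V_0$.*

The product $*$ is a generic form of the product in Shestakov's superalgebras of vector type (see [PS]). It parallels the Fedosov product used in [FS] for associative algebras with $[[x,y],z]=0$. The proof of Theorem B uses Kemer's theorem, and Krasilnikov's idea of making substitutions act as symmetric polynomials (see [D]).

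## 2. Preliminaries

### Polynomial functors

The spaces we build from $V$ are sums of Schur functors $S_\lambda V$, so they can be evaluated on any superspace. Evaluation is exact and respects tensor products, and $S_\lambda(\Phi^{p|q})\neq0$ exactly when $\lambda_{p+1}\le q$ [BR]. We use three consequences.

- **(F1)** Exactness can be checked on the spaces $\Phi^{0|q}$, $q\ge2$. There $\Lambda V$ becomes a polynomial ring.
- **(F2)** If no nonzero weight vector of $M$ has degree $\ge3$ in a variable, then injectivity of a map from $M$ can be checked on $\Phi^{0|2}$.
- **(F3)** Suppose $M$ is a sum of subquotients of tensor products of boundedly many factors $V$, $\operatorname{Sym}V$, $\Lambda V$. Then its diagrams lie in a hook. Hence its subfunctors are determined by their values on one finite-dimensional superspace.

### Basic identities

In a (−1,1)-algebra put
$$x\circ y=\tfrac12(xy+yx),\quad \{x,y\}=\tfrac13[x,y],\quad T(x,y;z)=\tfrac13\big((x,y,z)+(y,x,z)\big),$$
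and $Q_xy=T(x,x;y)$. The cyclic sum of $T$ is zero, and
$$\begin{gathered}(x,y,z)=T(x,y;z)-T(x,z;y)=2T(x,y;z)+T(y,z;x),\\ (x,y,z)-(y,x,z)=-(z,x,y).\end{gathered}\tag{1}$$
The following identities are standard; see [PS, §§1.1, 7.3].
$$(ab,c,x)-(a,bc,x)+(a,b,cx)=a(b,c,x)+(a,b,c)x,\tag{2}$$
$$(ab,x,y)=a(b,x,y)+(a,x,y)b-(a,b,[x,y]),\tag{3}$$
$$(a,x^2,y)=2(a,x,y)x-(a,x,[x,y]),\tag{4}$$
$$\{x\circ y,z\}=x\circ\{y,z\}+y\circ\{x,z\}+T(x,y;z).\tag{5}$$
The alternating sum of (2) over the four cyclic shifts is
$$[a,(b,c,x)]-[b,(c,x,a)]+[c,(x,a,b)]-[x,(a,b,c)]=0.$$
Evaluating at $(x,y,x,y)$ and at $(x,x,y,y)$ gives $[y,(x,x,y)]=\pm[x,(y,y,x)]$ with both signs. Hence
$$\{T(x,u;y),z\}\ \text{ is skew in }y,z.\tag{6}$$

### The associated graded algebra

A *bracket algebra* is a commutative associative algebra with a skew bracket such that
$$T(x,y;z):=\{xy,z\}-x\{y,z\}-y\{x,z\}$$
is a derivation in each argument, has zero cyclic sum, and satisfies (6). It is *strong* if $\{\{x,y\},z\}=0$. An element is *central* if all its brackets vanish. We adjoin units to free algebras, but substitute only elements without constant term.

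Filter a relatively free (−1,1)-algebra $A$ as follows. The $k$-th term is spanned by the expressions in $V$, the product, $\{\,,\}$ and $T$ that use the last two operations at least $k$ times in total. This filtration is finite in each degree. By (1) and (3)–(6), $\operatorname{gr}A$ is a bracket algebra.

If $I$ is a T-ideal, then $\operatorname{gr}I$ is an ideal stable under substitutions and the corresponding derivations. Nested T-ideals with the same $\operatorname{gr}$ are equal.

Direct computation, using $d(f*g)=f\,dg+g\,df$, gives in $(\Omega_{\rm ev},*)$
$$\begin{gathered}(f,g,h)=2f'dg\,dh+g'df\,dh-h'df\,dg,\\ \{f,g\}=(df\,dg)',\qquad T(f,g;h)=(f'dg+g'df)\,dh.\end{gathered}\tag{7}$$
So $(\Omega_{\rm ev},*)\in\mathcal St$. With its ordinary product and the same bracket, $\Omega_{\rm ev}$ is a strong bracket algebra with the same $T$.

## 3. Proof of Theorem A

Let $G$ be the free strong bracket algebra on $V$.

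**Proposition 1.** *The natural map $\rho:G\to\Omega_{\rm ev}$ is injective.*

We find generators of $G$ as a commutative algebra and determine all relations among their leading terms in $\Omega$. We then lift these relations to $G$.

### Identities and generators

Let $\mathcal D$ be the span of the maps $T(u,v;\cdot)$ with $u,v\in G$.

**Lemma 2.** *The following hold in $G$, for any bracket $c$ and any $\delta,\delta_1,\delta_2\in\mathcal D$.*

- (a) $T(z,t;c)=0$; hence $T(c,z;t)$ is skew in $z,t$.
- (b) $T(z,t;Q_xy)=-2\{x,y\}T(z,t;x)$.
- (c) $\{Q_xy,z\}=-2\{x,y\}\{x,z\}-2T(\{x,y\},x;z)$; hence $T(\{x,y\},x;y)=-\{x,y\}^2$.
- (d) $T(Q_xy,y;z)=-\{y,z\}Q_xy-\{x,z\}Q_yx$.
- (e) $\{x,y\}Q_xy=0$; hence $2\{x,y\}T(u,x;y)=-\{u,y\}Q_xy$.
- (f) $\{x,y\}T(c,x;y)=0$ and $\{x,y\}^3=0$.
- (g) $\delta_1(y)\delta_2(y)=0$, $\ \{x,y\}^2\delta(y)=0$, and $\{x,y\}\delta_1(x)\delta_2(y)=0$.

*Proof.* Part (a) holds because $c$ is central. For (b) and (c), apply $T(z,t;\cdot)$ and $\{\cdot,z\}$ to $\{x^2,y\}=2x\{x,y\}+Q_xy$, and use (6). For (d), expand $\{Q_x(y^2),z\}=\{y^2,Q_xz\}$ and use (6) and (b).

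For (e), put $p=Q_xy$. By (6), $\{p,x\}=\{p,y\}=0$. Since $xp=\frac12T(x,x^2;y)=Q_x(xy)$, (6) also gives $\{p,xy\}=-\{xp,y\}=0$. Thus $T(x,y;p)=0$. By (b), $T(x,y;p)=\{x,y\}p$.

For (f), put $u=c$ in (e), then take $c=\{x,y\}$ and use (c).

Putting $u=z^2$ in (e) and subtracting $2z$ times the case $u=z$ gives $Q_z(y)Q_x(y)=0$. This is the first identity of (g). The second follows from it and (c). The second linearizes to
$$\{x,y\}^2\delta(u)+2\{x,y\}\{x,u\}\delta(y)=0,$$
and the same substitution $u=z^2$ gives the third. ∎

Put $L_1=V$, $L_2=\{V,V\}$ and $L_{n+2}=T(L_n,V;V)$. Let $P$ be the span of the nonempty products of elements of the $L_n$, $n\ge2$.

**Lemma 3.** *For $u,v,w\in V+P$, both $T(u,v;w)$ and $\{u,v\}$ lie in $P$. If $w\in P$, or if some argument lies in $P^2$, then $T(u,v;w)\in P^2$. Consequently $G=\Phi[V](\Phi+P)$.*

*Proof.* Use induction on total degree, treating $T$ first. If an argument lies in $P^2$, use the derivation property. If $w\in L_n$ with $n\ge2$, use (a) or the linearization of (b). If $u,v$ both lie in such spaces, use the cyclic identity to reduce to that case. In the remaining cases the value lies in some $L_n$ by definition.

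For brackets, use the definition of $T$ on products and (c) on values of $T$. It follows that $\Phi[V](\Phi+P)$ is closed under both operations. ∎

### The first-order part

Let $E=\Lambda(dV)$ and $R=\Lambda(dV')\otimes E\subset\Omega$. Write $R_{m,j}=\Lambda^m(dV')\otimes E_j$ and $s(x,y)=(dx\,dy)'$. We have
$$2\,dx'dy\,dz=s(x,y)dz-s(y,z)dx+s(z,x)dy.\tag{8}$$
So $R_{m,j}=s(V,V)R_{m-1,j-1}$ for $m\ge1$ and $j\ge2$.

On $\Phi^{0|2}$, the algebra $R$ becomes $\Phi[\xi_1,\xi_2,\xi_1',\xi_2']$. The space $s(V,V)$ becomes the span of the algebraically independent elements $s_{11},s_{12},s_{22}$, where $s_{ij}=\xi_i'\xi_j+\xi_i\xi_j'$. Put $w=\xi_1'\xi_2-\xi_1\xi_2'$, so that $w^2=s_{12}^2-s_{11}s_{22}$.

**Lemma 4.** *The kernel of the map $\operatorname{Sym}(\Lambda^2V)\otimes E\to R$, $x\wedge y\mapsto s(x,y)$, is generated by the elements $(x\wedge y)^3$, $(x\wedge y)^2dy$ and $(x\wedge y)\,dx\,dy$.*

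*Proof.* These elements lie in the kernel. Modulo the first two families, every monomial of degree $\ge3$ in a variable vanishes. So we may evaluate on $\Phi^{0|2}$, by (F2).

There the source is a polynomial ring in five variables, and the image has transcendence degree four. The kernel is therefore generated by the irreducible polynomial $s_{11}\xi_2^2-2s_{12}\xi_1\xi_2+s_{22}\xi_1^2$. The third family spans a nonzero subfunctor of $\Lambda^2V\otimes E_2$. By (F2) its value is nonzero, so it contains this polynomial. ∎

For $x,y,z\in V$ put
$$W(x,y,z)=\{y,z\}\,T(\{x,y\},x;z).$$
Let $P_0\subset G$ be the $\Phi[L_2]$-module generated by $1$ and the values of $W$.

**Lemma 5.** *The map $\rho$ embeds $P_0$ in $R$. On $\Phi^{0|2}$ its image is $\Phi[s_{ij}]\oplus w^3\Phi[s_{ij}]$.*

*Proof.* By (f) and its linearization, $W$ is invariant under $x\mapsto x+\lambda y$ and symmetric in $x,y$. By (c),
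$$W(x,y,z)-W(x,z,y)=-2\{x,y\}\{x,z\}\{y,z\}.$$
The right side vanishes: (f) gives $\{x,y\}\{x,z\}^2=0$, and we replace $x$ by $x+\lambda y$. So $W$ is symmetric and invariant under transvections. Also $\rho W=\pm2\,dx'dx\,dy'dy\,dz'dz\ne0$. Hence the values of $W$ span a copy of $S_{(2,2,2)}V$.

We claim that
$$W(x,y,z)\{x,t\}=0.\tag{9}$$
For brackets $c_1,c_2$, the product $T(c_1,a;b)T(c_2,e;f)$ is alternating in $a,b,e,f$, by (a) and (g). Using this and the linearizations of (f) and (c),
$$W\{x,t\}=-\{x,z\}\{y,z\}T(\{x,y\},x;t)=\tfrac12T(\{x,z\},y;z)\,T(\{x,y\},x;t).$$
The last expression is skew in $y,z$, while $W$ is symmetric. This proves (9).

Polarize $W$ to a symmetric trilinear function on $S^2V$. Take a spanning monomial of $P_0$ of degree $\ge3$ in $x$, and let $i$ be the degree in $x$ of its $W$-factor, if any. The monomial vanishes in every case.

- If $i\ge3$, use the shape $(2,2,2)$.
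- If $i=2$, use $2W(xu,xv,q)=-W(x^2,uv,q)$ and (9).
- If $i=1$, use the linearization $2W(xu,q,r)\{x,t\}=-W(x^2,q,r)\{u,t\}$ of (9), and then (9).
- Otherwise, use $\{x,y\}\{x,z\}\{x,t\}=0$.

So (F2) applies. On $\Phi^{0|2}$ the values of $W$ span a line, whose image is spanned by the $SL_2$-invariant $w^3$. Finally, $1$ and $w^3$ are independent over $\Phi[s_{ij}]$, because the swap $\xi\leftrightarrow\xi'$ fixes each $s_{ij}$ and negates $w$. ∎

### Leading terms

Rename the variables of $\Omega$ as *letters*
$$v^{[2j]}=dv^{(j)},\qquad v^{[2j+1]}=v^{(j)}.$$
The *length* of a monomial is its number of letters $v^{[n]}$ with $n\ge1$. Its *height* is the number with $n\ge3$. The *initial term* of an element is its lowest component in the lexicographic order on (length, height).

For $n\ge3$ let $\mathcal A_n=V^{\otimes(n-1)}$. For $\alpha=v_1\otimes\dots\otimes v_{n-1}$ define $\delta_\alpha\in\mathcal D$ by
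$$\delta_\alpha(y)=\begin{cases}T(\cdots T(T(v_1,v_2;v_3),v_4;v_5)\cdots,v_{n-1};y),&n\text{ odd},\\ T(\cdots T(\{v_1,v_2\},v_3;v_4)\cdots,v_{n-1};y),&n\text{ even}.\end{cases}$$
For $n=3,4$ this means $T(v_1,v_2;y)$ and $T(\{v_1,v_2\},v_3;y)$. The elements $\delta_\alpha(y)$, $y\in V$, span $L_n$. Put
$$\sigma(\alpha)=\big(v_1^{[n]}dv_2-(-1)^nv_2^{[n]}dv_1\big)\,dv_3\cdots dv_{n-1}.$$
By (7) and induction, no letter $v^{[1]}$ occurs in $\rho(P)$, and
$$\rho\,\delta_\alpha(y)=\sigma(\alpha)\,dy+\text{terms of length}\ge2.\tag{10}$$
Let $M_n=\sigma(\mathcal A_n)E\subset V^{[n]}\otimes E$. Let $Z\subset V\otimes E$ be the kernel of $v\otimes e\mapsto dv\,e$, graded by degree in $E$.

**Lemma 6.** *We have $M_n\cong Z_{\ge n-2}$ for odd $n$, and $M_n\cong V\otimes E_{\ge n-2}$ for even $n$. If $\sigma(\alpha)=0$, then $\delta_\alpha(V)\subset P^2$. The kernel of $\mathcal A_n\otimes E\to M_n$ is generated over $E$ by $\ker\sigma$ and the following elements $\alpha\,dz$, all of which satisfy $\delta_\alpha(z)\in P^2$:*

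- (r1) $(z\otimes z)\,dz$, for $n=3$;
- (r2) $(\beta\otimes z)\,dz$ with $\beta\in V^{\otimes(n-2)}$, for $n\ge4$;
- (r3) $(x\otimes z\otimes x)\,dz$, for $n=4$.

*Proof.* Let $B_n=S^2V$ for odd $n$ and $B_n=\Lambda^2V$ for even $n$. Our map factors as
$$\mathcal A_n\otimes E\twoheadrightarrow B_n\otimes E_{\ge n-3}\to V^{[n]}\otimes E.$$
The kernel of the first arrow is generated by elements of $\ker\sigma$ and by (r2).

Consider the second arrow on all of $B_n\otimes E$. For odd $n$, exactness of the Koszul complex shows that its image is $Z$ and its kernel is generated by the elements $z^2\otimes dz$. For even $n$, it maps $\Lambda^2V\otimes E_j$ onto $V\otimes E_{j+1}$ when $j\ge1$, by the formula (8). By Pieri's rule its kernel is then generated by the elements $(x\wedge z)\otimes dx\,dz$.

For $n\ge5$, the part of this kernel in $B_n\otimes E_{\ge n-3}$ is generated in the lowest degree, so it comes from $\ker\sigma$. For $n=3,4$ we obtain (r1) and (r3).

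Modulo $P^2$, the element $\delta_\alpha(y)$ is alternating in $v_3,\dots,v_{n-1},y$. This follows from (d), Lemma 3, and the inclusion $T(u,z;z)=-\frac12T(z,z;u)\in P^2$ for $u\in P$. So its class depends only on the image of $\alpha\,dy$ in $B_n\otimes E$. It vanishes on the kernel just described, by $Q_zz=0$ and (c). This proves the assertions about $P^2$. ∎

### Products of leading terms

Put $\mathcal A=\bigoplus_{n\ge3}\mathcal A_n$, regarded as odd. Let $X$ be the subalgebra of the supercommutative algebra $\Lambda\mathcal A\otimes R$ generated by all $\alpha\,dz$ and $s(x,y)$. Let $X_{l,m}$ be spanned by the products of $l$ generators of the first kind and $m$ of the second. By (8),
$$X_{l,m}=\Lambda^l\mathcal A\otimes R_{m,m+l}\qquad(l\ge1).$$

There is an algebra homomorphism
$$\mu:X\to G,\qquad \alpha\,dz\mapsto\delta_\alpha(z),\quad s(x,y)\mapsto\{x,y\}.$$
Indeed, fix $\alpha_1,\dots,\alpha_l$. By (f), (g) and Lemma 4, the product $\prod\delta_{\alpha_i}(z_i)\prod\{x_j,y_j\}$ depends linearly on $\prod dz_i\prod s(x_j,y_j)\in R$. By (g) it is also alternating in the $\alpha_i$.

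Let $\Sigma:\Lambda\mathcal A\otimes R\to\Omega$ be the $R$-algebra homomorphism extending $\sigma$. For $\theta\in X_{l,m}$, the element $\Sigma\theta$ has length $l+m$ and height $l$. By (10), $\rho\mu\theta$ equals $\Sigma\theta$ plus longer terms.

**Lemma 7.** *If $l\ge1$, $\theta\in X_{l,m}$ and $\Sigma\theta=0$, then $\mu\theta\in P^{l+m+1}+P_0$.*

*Proof.* Regrade each $M_n$ so that it is generated in degree 0. We first show that
$$M_{n_1}\otimes_E\dots\otimes_EM_{n_l}\to V^{\otimes l}\otimes E\tag{11}$$
is injective in positive degrees.

Evaluate on $\Phi^{0|q}$, so that $E$ is a polynomial ring. Each $M_n$ is a truncation of a module with a linear resolution, so it has Castelnuovo–Mumford regularity 0. Away from the origin it is a subbundle of $V\otimes E$. We use the following theorem ([C]; [EHU, Corollary 3.1]): for finitely generated graded modules over a polynomial ring,
$$\dim\operatorname{Tor}_1(M,N)\le1\ \Longrightarrow\ \operatorname{reg}(M\otimes N)\le\operatorname{reg}M+\operatorname{reg}N.$$
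Hence the source of (11) has regularity $\le0$. The kernel of (11) has finite length, so it vanishes in positive degrees.

Now take $S_l$-coinvariants, which is exact, and tensor with $\Lambda^m(dV')$. Since $m+l>0$, it follows that $\theta$ lies in the ideal of $\Lambda\mathcal A\otimes R$ generated by the relations of Lemma 6. Multiples of $\ker\sigma$ are sent by $\mu$ into $P^{l+m+1}$. So assume that $\theta=\alpha\,dz\cdot\theta_1$, where $\alpha\,dz$ is one of (r1)–(r3).

If $\theta_1\in X_{l-1,m}$, then $\mu\theta=\delta_\alpha(z)\mu\theta_1\in P^{l+m+1}$. This covers all cases except $l=1$, $m\ge1$. In that case (8) lets us assume $\theta_1\in dt'dt\cdot X_{0,m-1}$ for some $t\in V$. Since $dz\,dt'dt=s(z,t)\,dt$, it suffices to show that
$$\{z,t\}\,\delta_\alpha(t)\in P^3+P_0 .$$

For (r1) this element is zero, by (e). For (r3) it is $W(x,z,t)$. For (r2), by (e), it is
$$\{z,t\}T(u,z;t)=-\tfrac12\{u,t\}Q_zt,\qquad u\in L_{n-2}.$$
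If $n=4$, then $\{u,t\}=0$. If $n\ge5$, then (c) gives $\{u,t\}\equiv\delta(t)$ modulo $P^2$ for some $\delta\in\mathcal D$, and $\delta(t)Q_zt=0$ by (g). ∎

*Proof of Proposition 1.* For $l\ge1$ choose a $GL(V)$-stable complement $X'_{l,m}$ to $\ker\Sigma$ in $X_{l,m}$. By Lemma 7,
$$P^k\subset P_0+\sum_{l+m=k}\mu X'_{l,m}+P^{k+1}.$$
Since $P^k$ starts in degree $2k$, we get $\Phi+P=P_0+\sum\mu X'_{l,m}$. By Lemma 5 and comparison of initial terms, $\rho$ is injective on this space. No letter $v^{[1]}$ occurs in its image, so $\rho$ is injective on $G=\Phi[V](\Phi+P)$. ∎

From now on we identify $G$ with its image. The proof also determines the span of its initial terms:
$$\operatorname{in}G=\Phi[V]\otimes\Big(P_0\oplus\bigoplus_{l\ge1,\ m\ge0}\Sigma X_{l,m}\Big).\tag{12}$$

*Proof of Theorem A.* Let $F$ be the free strongly (−1,1)-algebra on $V$. The map $F\to(\Omega_{\rm ev},*)$ sends the $k$-th filtration term into forms of degree $\ge2k$. It therefore induces a factorization $G\twoheadrightarrow\operatorname{gr}F\to\Omega_{\rm ev}$ of $\rho$. By Proposition 1, $\operatorname{gr}F=G$ and $F$ embeds.

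Let $\Gamma$ be the tensor product of $\Phi[t]$ with the infinite Grassmann algebra, with derivation $d/dt$. The Grassmann envelope of the superalgebra $B(\Phi[t],d/dt,0)$ of [PS] is $\Gamma_0\oplus\Gamma_1$ with product
$$(a,\xi)(b,\eta)=(ab+2\xi'\eta+\xi\eta',\ a\eta+b\xi).$$
It lies in $\mathcal V_0$ [PS, Corollary 5.5 and Lemma 6.1].

Each superalgebra homomorphism $\varphi:\Omega\to\Gamma$ commuting with the even derivations gives a homomorphism $f\mapsto(\varphi f,\varphi\,df)$ from $(\Omega_{\rm ev},*)$ to this envelope. These maps separate elements, since finitely many Taylor coefficients can be prescribed freely. Hence $F\in\mathcal V_0$, and $\mathcal V_0=\mathcal St$. ∎

## 4. Proof of Theorem C

Give $v^{[n]}$ *excess* $n-1$, and call elements of total excess 0 *balanced*. All elements of $G$ are balanced. For odd $n\ge3$, let $K_n$ be the odd derivation of $\Omega$ that sends $v^{[n]}$ to $dv$ and kills the other letters. By (12), $K_n$ kills $\operatorname{in}G$.

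Adjoin even variables $y_3,y_5,\dots$, with $y_n$ of excess $n$ and cohomological degree 1. Consider the balanced part of the complex $\Omega[y_3,y_5,\dots]$ with differential $\sum y_nK_n$. Count $y_n$ as a letter of index $n$. The complex then splits according to the multiset of positive indices.

A summand of height $l\ge1$ is obtained, by taking coinvariants and tensoring with $S^iV\otimes\Lambda^m(dV')$, from one graded piece of a tensor product over $E$. The factors are $V^{[n]}\otimes E$ for even $n$, and the complexes $[V^{[n]}\otimes E\to y_nE]$ for odd $n$.

On $\Phi^{0|q}$, this graded piece is the complex of global sections of a right resolution of the bundle $\big(\bigotimes_j\widetilde M_{n_j}\big)(m+l)$ on $\mathbb P^{q-1}$. The terms of the resolution are sums of line bundles of nonnegative degree, so it computes the cohomology of that bundle. By the regularity bound in Lemma 7, the higher cohomology vanishes, and the sections form the degree $m+l$ part of the source of (11).

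So in positive height our complex resolves $\operatorname{in}G$. The Euler characteristic of its entire multilinear part of degree $n$ is
$$[q^n]\,(1-q)^{-n}\prod_{k\ge1}(1+q^{2k+1})^{-1}.$$

In height 0 the complex is $\Phi[V]\otimes\bigoplus_mR_{m,m}$, whereas (12) contains only $\Phi[V]\otimes P_0$. On $\Phi^{0|2}$, the quotient $\bigoplus R_{m,m}/P_0$ is $w\Phi[s_{ij}]/w^3\Phi[s_{ij}]$, by Lemma 5. In degree $2m\ge2$ this is $\det\otimes S^{2m-2}$. So the quotient functor there is $S_{(2,1^{2m-2})}$, whose multilinear part has dimension $2m-1$. We must therefore subtract
$$\sum_{m\ge1}\binom n{2m}(2m-1)=(n-2)2^{n-2}+1 .$$

For the asymptotics, note that $[q^{n-j}](1-q)^{-n}\big/\binom{2n-1}{n}$ tends to $2^{-j}$ and is at most $(2/3)^j$. Apply dominated convergence and Stirling's formula. ∎

## 5. The Specht property of $\mathcal St$

Let $\mathfrak d$ be the ideal of the commutative algebra $G$ generated by the values of $T$.

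**Lemma 8.** *If $I$ is a nonzero T-ideal of $F$, then $J=\operatorname{gr}I$ contains a power of $\mathfrak d$.*

*Proof.* Let $\mathfrak k$ be the ideal generated by the closed forms $T(c,z;t)=c'dz\,dt$, where $c$ is a bracket.

Take a nonzero multilinear $f(v_1,\dots,v_n)\in J$ of form degree $2r$. Each of its monomials contains $r$ derivatives in total. Choose one, and suppose that it differentiates $v_i$ exactly $r_i$ times. For each $i$, apply $r_i$ times the operation
$$f\mapsto f|_{v_i\to cv_i}-cf,$$
where each $c$ is a bracket of new variables. This operation takes the commutator of a differential operator with multiplication by $c$. Only monomials with exactly the chosen orders survive, and we obtain
$$0\ne c_1'\cdots c_r'\sum_{|S|=2r}a_S\prod_{i\in S}dv_i\prod_{i\notin S}v_i\in J .$$
Choose $S$ with $a_S\ne0$, and substitute generators of $\mathfrak k$ for the $v_i$ with $i\notin S$. They are closed, so all other terms vanish. Hence $\mathfrak k^n\subset J$.

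It remains to show that $\mathfrak d^2\subset\mathfrak k$. Apply $T(\cdot,z;t)$ to the identity
$$\{x^3,y\}-3x\{x^2,y\}+3x^2\{x,y\}=0.$$
This gives $T(x,z;t)Q_xy\in\mathfrak k$, and this product is nonzero for independent $x,y,z,t\in V$. The space $L_3^2$ lies in the kernel of $K_3$ on $S^2(V')\otimes E_4$, which is the irreducible module $S_{(3,1,1,1)}V$. So $L_3^2\subset\mathfrak k$, and substitution gives $\mathfrak d^2\subset\mathfrak k$. ∎

**Proposition 9.** *The T-ideals of $F$ satisfy the ascending chain condition.*

*Proof.* Take an ascending chain of nonzero T-ideals $I$, and put $J=\operatorname{gr}I$. By Lemma 8 and (12), already the first space $\operatorname{in}J$ contains all of $\operatorname{in}G$ in sufficiently large heights. It therefore suffices to prove that $\operatorname{in}J$ stabilizes in each fixed height $l$. By (F3), we may evaluate on one finite-dimensional superspace $U=U_0\oplus U_1$.

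Fix $x\in U_1$ and $j\ge1$, and put $\xi=dx$. In this paragraph $\equiv$ means equality modulo terms of length $\ge2$. By (10) and Lemma 6, there are an even linear map $v\mapsto h_v\in L_{2j+1}(U)$ and an element $c\in L_{2j}(U)$ with
$$h_v\equiv\xi^{2j}v^{(j)}-\xi^{2j-1}x^{(j)}dv,\qquad c\equiv\xi^{2j-1}\xi^{(j)}.$$
For $j=1$, take for $c$ a multiple of $\{x,x\}$. All elements of $L_{2j}$ are closed, so $d(h_v+cv)\equiv\xi^{2j}dv^{(j)}$.

The derivation $v\mapsto h_v+cv$ preserves $J(U)$. It extends to a derivation of $\Omega(U)$ commuting with $d$ and $'$. On letters of index 0 it raises length. On letters of index 1 or 2, each resulting term has greater length, or equal length and greater height. Its component preserving length and height is therefore
$$\xi^{2j}\Pi_j-\sum_{n\ge3\text{ odd}}\xi^{2j-1}x^{[n+2j]}K_n .$$
Here $\Pi_j$ is the derivation that sends $v^{[n]}$ to $v^{[n+2j]}$ for $n\ge3$ and kills the other letters. Since the $K_n$ kill $\operatorname{in}G$, the space $\operatorname{in}J(U)$ is stable under $\xi^{2j}\Pi_j$. It is also stable under multiplication by $U_0$ and by the elements $s_{ab}=\xi_a'\xi_b+\xi_a\xi_b'$, where $(\xi_a)$ is a basis of $dU_1$.

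The height $l$ part of $\Omega(U)$ is a quotient of
$$Y=\Phi[U,dU,dU']\otimes(U^{[3]}\oplus U^{[4]})^{\otimes l}\otimes\Phi[p_1,\dots,p_l],$$
where $p_i$ differentiates the $i$-th factor. The operator $\Pi_j$ lifts to $p_1^j+\dots+p_l^j$.

The module $Y$ is finitely generated over $\Phi[U_0,\xi_a,\xi_a',p_i]$, which is graded by excess, with $p_i$ of excess 2. So the balanced part of $Y$ is finitely generated over the balanced subring $\Phi[U_0,\ \xi_a\xi_b',\ \xi_a\xi_bp_i]$.

This ring is finite over the finitely generated subring $\mathcal B$ generated by $U_0$, the $s_{ab}$, and the elements $\xi^{2j}\sum_ip_i^j$ for $\xi\in dU_1$ and $1\le j\le l$. Indeed, each $\xi^2p_i$ is integral over $\mathcal B$ by Newton's formulas, and
$$(\xi_a'\xi_b-\xi_a\xi_b')^2=s_{ab}^2-s_{aa}s_{bb}.$$
Our chain thus lifts to a chain of submodules of a Noetherian $\mathcal B$-module. ∎

## 6. Proof of Theorem B

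Let $A$ be the free (−1,1)-algebra on $V$. Let $I_{\rm as}$ and $I_{\rm st}$ be the T-ideals defining the associative algebras and $\mathcal St$.

Take an ascending chain of T-ideals $I$. The chain $I+I_{\rm as}$ stabilizes by Kemer's theorem. The chain $(I\cap I_{\rm as})+I_{\rm st}$ stabilizes by Proposition 9. By the modular law, it remains to treat chains inside $I_{\rm as}\cap I_{\rm st}$.

### Further identities

Below, $k$ and $c$ denote brackets, and $\tau(x;k,c)=T(x,k;c)$. By (1),
$$(k,c,x)=-2\tau(x;k,c)-\tau(x;c,k).\tag{13}$$
We use Roomel'di's theorem that in a (−1,1)-algebra every associator commutes with every commutator (see [PS, proof of Lemma 3.2]). We derive the other identities we need, without claiming that they are new.

**Lemma 10.** *In every (−1,1)-algebra:*

- (i) The cyclic sum of $T(x,y;\{z,t\})$ over $y,z,t$ is zero.
- (ii) $\{T(x,y;z),k\}=0$ and $\{\{T(x,y;z),a\},b\}=0$.
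- (iii) A value of $T$ is central if one of its arguments is a bracket.
- (iv) $(\{a,b\},x,y)=(\{x,y\},a,b)$ if one of $a,b,x,y$ is a bracket.
- (v) $\tau(x;k,c)=\tau(x;c,k)$. Hence $T$ vanishes on three brackets.
- (vi) $\tau(x;\{k,y\},c)=\tau(x;k,\{c,y\})$, and $T$ vanishes if one of its arguments is $\{k,c\}$.

*Proof.* (i) Alternate (2) over its first three arguments and use (1). With sums cyclic in $y,z,t$, this gives
$$\sum\big((x,[z,t],y)+(yx,z,t)-y(x,z,t)\big)=0.$$
By (3), the last two terms sum to $-\sum(y,x,[z,t])$. This proves (i).

(ii) The first identity is Roomel'di's. By it and the Jacobi identity, the second expression is symmetric in $a,b$. By (6) it is skew in $z,a$. So it is zero.

(iii), (iv) Antisymmetrizing (3) in $a,b$ gives
$$(\{a,b\},x,y)-(\{x,y\},a,b)=\{a,(b,x,y)\}-\{b,(a,x,y)\}.\tag{14}$$
By (6) and (ii), $T(x,y;k)$ is central. So, with $k=\{a,b\}$,
$$\psi:=\{(k,x,y),z\}=2\{T(k,x;y),z\}$$
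is alternating in $x,y,z$. By (14) and (ii), it is unchanged by the swap $(a,b)\leftrightarrow(x,y)$. Hence it is alternating in all five variables.

By (14) again, $\psi=(\{k,z\},x,y)-(\{x,y\},k,z)$. The full alternation of the first term vanishes by the Jacobi identity. That of the second vanishes by (13) and (i). So $\psi=0$, which proves (iii). Now (14) gives (iv).

(v) By (3), (4) and (iii),
$$3T(x^2,y;c)=6\,x\circ T(x,y;c)-(x,x,[y,c])-(y,x,[x,c]).$$
Put $c=\{z,t\}$ and sum cyclically over $y,z,t$. By (i) and the Jacobi identity, $\sum(y,x,\{x,c\})=0$. With $k=\{x,y\}$, identities (1), (i) and (iv) give
$$\begin{aligned}2(y,x,\{x,c\})&=3T(x,y;\{x,c\})+(\{x,c\},x,y)\\&=3T(x,x;\{y,c\})+4\tau(x;c,k)+2\tau(x;k,c).\end{aligned}$$
Thus $\sum\big(2\tau(x;c,k)+\tau(x;k,c)\big)=0$. Write $\omega(u;k,c)=\tau(u;k,c)-\tau(u;c,k)$. Setting $t=x$ yields
$$\omega(x;\{x,y\},\{x,z\})=0.\tag{15}$$

The cyclic sum of $\tau(u;k,\{a,b\})$ over $u,a,b$ vanishes by (i). That of $(k,\{a,b\},u)$ vanishes by (iv) and the Jacobi identity. By (13), $\tau$ and $\omega$ therefore satisfy this cyclic relation in both bracket arguments.

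Put $g(u,y,z)=\omega(u;\{x,y\},\{x,z\})$. Linearizing (15) and using the cyclic relations gives
$$3g(u,y,z)=g(y,u,z)+g(z,y,u).$$
The element $3-(12)-(13)$ is invertible in $\mathbb QS_3$, so $g=0$. Hence $\omega(u;\{a,b\},\{x,y\})$ is alternating in $a,b,x,y$. It is then both symmetric and skew in its two brackets, so $\omega=0$. On three brackets, $T$ is now symmetric with zero cyclic sum, so it vanishes.

(vi) By (v), $(x,k,c)=0$. So $(\{k,c\},x,y)=0$ by (iv). For $c=\{a,b\}$, it follows that
$$-3\tau(x;\{k,y\},c)=(c,\{k,y\},x)=(\{\{k,y\},x\},a,b)$$
is symmetric in $x,y$. It also equals
$$(\{k,y\},c,x)=(\{c,x\},k,y)=-3\tau(y;\{c,x\},k).$$
This proves the first assertion. With (i), it gives $T(x,y;\{k,c\})=0$. The other positions follow from (1). ∎

### The graded algebra $H=\operatorname{gr}A$

The bracket of $H$ is a Lie bracket. Lemma 10 holds in $H$, with associators interpreted by (1). Put $H_{(3)}=\{\{H,H\},H\}$, and define the linear spans
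$$\mathfrak d=T(H,H;H),\qquad \mathfrak m=T(H,H;\{H,H\}),\qquad \mathfrak s=H\,H_{(3)}.$$
Both $\mathfrak d$ and $\mathfrak m$ are closed under multiplication by $H$. Indeed, modulo the span in question, $tT(x,y;z)$ is skew in $t,x$ and symmetric in $x,y$. Also, $\mathfrak m$ is central, and $\mathfrak m\subset\mathfrak s$ by the definition of $T$.

*The ideal $\mathfrak d$.* Expanding the Jacobi identity for $x^2,y,z$ and using (6) gives $\{Q_xy,z\}\in\mathfrak d$. So $H/\mathfrak d$ is a Poisson algebra generated by $V$. It maps onto $\operatorname{gr}(A/I_{\rm as})$, which is the free Poisson algebra by the Poincaré–Birkhoff–Witt theorem. Therefore
$$\mathfrak d=\operatorname{gr}I_{\rm as},\qquad H=\operatorname{Sym}(\mathfrak L)\oplus\mathfrak d,$$
where $\mathfrak L\subset H$ is the free Lie algebra on $V$.

Let $u\in\mathfrak d$. By (ii), $\{u,a\}$ is central, so (i) gives $T(x,u;k)=0$. Then $0=\{ux,k\}=u\{x,k\}$. Thus
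$$\mathfrak d\,\mathfrak s=0.\tag{16}$$
It follows that $T$ vanishes whenever one argument lies in $\mathfrak d$ and another in $H_{(3)}$.

*The ideal $\mathfrak s$.* For $\gamma=\{c,z\}\in H_{(3)}$, identities (1), (iv) and (v) give
$$2T(\gamma,x;y)=-3\tau(z;\{x,y\},c)-T(x,y;\gamma)\in\mathfrak m.\tag{17}$$
So $\{\mathfrak s,H\}\subset\mathfrak s$. The quotient $H/\mathfrak s$ is a strong bracket algebra generated by $V$. It maps onto $\operatorname{gr}F=G$, which is the free one. Hence $\mathfrak s=\operatorname{gr}I_{\rm st}$.

Put $\mathfrak n=\mathfrak d\cap\mathfrak s$. We must prove the ascending chain condition for the spaces $J=\operatorname{gr}I$ contained in $\mathfrak n$.

Let $\mathcal S=\operatorname{Sym}(V\oplus\Lambda^2V)\subset H$. Let $\mathfrak a$ be the image of $\mathfrak s$ under the projection $H\to\mathcal S$ that kills $\mathfrak d$ and $\mathfrak L_{\ge3}$. By Lemma 2(c), $\mathfrak a$ contains all $\{x,y\}^2$. The quotient of $\mathcal S$ by these elements, for $x,y\in V$, is
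$$\mathcal E=\operatorname{Sym}V\otimes\Lambda^{\rm ev}(dV).$$
This is a Poisson algebra under the bracket $df\,dg$, and its double brackets vanish. Hence $\mathcal S/\mathfrak a=\mathcal E$. By (16), $H$ acts on $\mathfrak n$ through $\mathcal E$.

Write $\mathfrak L'=\mathfrak L_{\ge2}$, and define submodules of $\mathfrak m\subset\mathfrak n$ by
$$\mathfrak m_1=H\,\tau(V;\mathfrak L',\mathfrak L'),\qquad \mathfrak m_2=\mathfrak m_1+H\,T(V,V;\mathfrak L').$$

**Lemma 11.** *The $\mathcal E$-module $\mathfrak n/\mathfrak m_2$ is generated in bounded degree.*

*Proof.* Put $\mathfrak t=\mathfrak m_2+H\mathfrak L_{\ge3}\subset\mathfrak s$. Every value of $T$ with an argument in $\mathfrak L_{\ge3}$ lies in $\mathfrak m_2$. When the other arguments lie in $\mathfrak L$, this follows from (v) and (17). It extends to $H$ by the derivation property and the remark after (16).

Since $\mathfrak m_2$ is central and $\{\mathfrak L',\mathfrak d\}=0$, it follows that $\mathfrak t$ is an ideal for both operations. By (16), $\mathfrak t\cap\mathfrak d=\mathfrak m_2$. We obtain an exact sequence of $\mathcal S$-modules
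$$0\to\mathfrak n/\mathfrak m_2\to\mathfrak s/\mathfrak t\to\mathfrak a\to0 .$$

We have $H=\mathcal S+\mathfrak d+\mathfrak t$. By (ii), $\{\{x,y\},z\}$ vanishes when an argument lies in $\mathfrak d$. So $\mathfrak s/\mathfrak t$ is generated over $\mathcal S$ by its values at $x,y,z\in\mathcal S$. This expression is a differential operator of order at most 4 in each argument. Hence monomials with at most four factors suffice, and $\mathfrak s/\mathfrak t$ is generated in bounded degree.

The syzygies of $\mathfrak a$ are also generated in bounded degree. Indeed, on $\Phi^{0|q}$ the ideal $\mathfrak a$ is extended from the ideal of the quadratic Veronese embedding of $\mathbb P^{q-1}$. For every $q$, that ideal is generated by quadrics whose syzygies are generated by linear ones [G].

The lemma now follows from the exact sequence
$$\operatorname{Tor}_1^{\mathcal S}(\mathfrak a,\Phi)\to(\mathfrak n/\mathfrak m_2)\otimes_{\mathcal S}\Phi\to(\mathfrak s/\mathfrak t)\otimes_{\mathcal S}\Phi .\qquad∎$$

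### End of the proof

It suffices to show that the chains induced by $J$ in $\mathfrak n/\mathfrak m_2$, $\mathfrak m_2/\mathfrak m_1$ and $\mathfrak m_1$ stabilize. For the first, use Lemma 11, (F3) and Hilbert's basis theorem.

For the others, let $N=\mathfrak L'/\{\mathfrak L',\mathfrak L'\}$. Under the adjoint action it is a $\operatorname{Sym}V$-module generated by $\Lambda^2V$. By (vi), there are surjections
$$\mathcal E\otimes V^{\otimes2}\otimes N\twoheadrightarrow\mathfrak m_2/\mathfrak m_1,\qquad \mathcal E\otimes V\otimes(N\otimes_{\operatorname{Sym}V}N)\twoheadrightarrow\mathfrak m_1.\tag{18}$$
By (F3), we may evaluate on one finite-dimensional superspace $U$.

For $t\in U_0$, consider the derivation $\partial_t:v\mapsto\{\{v,t\},t\}$, which preserves $J(U)$. It maps $H$ into $\mathfrak s$, so it is $\mathcal E$-linear on $\mathfrak n$. By the Jacobi identity, it acts on $N$ as $t^2$. Moreover,
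$$T(\partial_tx,y;c)\in\mathfrak m_1,\qquad \tau(\partial_tx;k,c)=0,$$
the latter by (v). So $\partial_t$ lifts to multiplication by $t^2$ on the first source in (18), and by $2t^2$ on the second.

Both sources are finitely generated over the Noetherian algebra $\mathcal E(U)\otimes\Phi[t^2:t\in U_0]$. The two chains lift to chains of submodules, so they stabilize.

Thus the T-ideals of $A$ satisfy the ascending chain condition. Each is therefore finitely generated as a T-ideal, which proves Theorem B. ∎

## 7. Proof of Theorem D

(a) By [PS, Proposition 8.5 and its proof], Skosyrskii's algebra is $B^{(+)}$ for some $B\in\mathcal St$, and its variety contains $J\mathcal V_0$. By [PS, Theorem C], $J\mathcal V_0$ is generated by $A_0^{(+)}$, where $A_0$ generates $\mathcal V_0$. By Theorem A, $B$ satisfies all identities of $A_0$. Hence $B^{(+)}\in J\mathcal V_0$.

(b) Let $\Gamma$ be the Grassmann algebra on $e_0,e_1,\dots$, with the even derivation $e_i'=e_{i+1}$. Put $\langle\xi,\eta\rangle=\xi'\eta-\xi\eta'$. On $\mathcal J=\Gamma_0\oplus\Gamma_1$ define
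$$(a,\xi)(b,\eta)=\big(ab+\langle\xi,\eta\rangle,\ \tfrac12(a\eta+b\xi)\big).$$
This is the Kaplansky variant of the vector-type construction; compare [Mc]. For $x=(a,\xi)$ we have $x^2=(a^2+2\xi'\xi,\ a\xi)$. A direct check on $(b,0)$ and $(0,\eta)$ gives $[R_x,R_{x^2}]=0$, so $\mathcal J$ is a Jordan algebra. For $U_x=2R_x^2-R_{x^2}$, one finds
$$U_x(b,\eta)=(ca-2a'\xi\eta,\ c\xi),\qquad c=ab+2\langle\xi,\eta\rangle.\tag{19}$$
Thus $(e_0e_1,0)$ is an absolute zero divisor, and $\mathcal J$ is degenerate.

*A separating identity.* Give the commutative associative trivial extension $\Gamma_0\oplus\varepsilon\Gamma_1$, where $\varepsilon^2=0$, the new associative product $p\cdot q=(a-2\varepsilon\xi')pq$. The map
$$c+\varepsilon\nu\mapsto(ca+\xi\nu,\ c\xi)$$
is a homomorphism to $\mathcal J$. By (19), its image contains $U_x\mathcal J$. Hence $\mathcal J$ satisfies
$$(U_xy,\ U_xz,\ U_xt)=0 .$$
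A unital algebra satisfying this identity is associative. But $J\mathcal V_0$ contains the Grassmann envelope of $J(\Phi[t],d/dt)$ [PS, Proposition 8.2], which is unital and nonassociative. So the variety of $\mathcal J$ does not contain $J\mathcal V_0$.

*Primeness.* Multiplication by $(1,0)$ splits any nonzero ideal as $I_0\oplus I_1$. We have $I_0\ne0$, because $\langle\xi,e_n\rangle\ne0$ for $\xi\neq0$ and large $n$. For $a\in I_0$,
$$a'\xi\eta=\langle a\xi,\eta\rangle-a\langle\xi,\eta\rangle\in I_0 .$$
By induction, $a^{(j)}\Gamma_1^{2j}\subset I_0$. So if two nonzero ideals have zero product, there are nonzero $a,b\in\Gamma_0$ with $a^{(j)}b=0$ for all $j$.

Suppose that $a,b$ involve only $e_0,\dots,e_n$. For $t=0,1$, let $\varphi_t$ be the homomorphism of exterior algebras that sends $e_i$ to the functional $p\mapsto p^{(i)}(t)$ on polynomials of degree $\le2n+1$. By Taylor's formula,
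$$\varphi_1(a)\varphi_0(b)=\sum_j\frac{\varphi_0(a^{(j)}b)}{j!}=0.$$
By Hermite interpolation, the $2n+2$ functionals $\varphi_t(e_i)$, $i\le n$, are linearly independent. So this product is nonzero, a contradiction. Hence $\mathcal J$ is prime. ∎
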